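\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Gaugino mass in stable Minkowski and de Sitter vacua of heterotic Scherk-Schwarz supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The four dimensional supergravity of the weakly coupled heterotic string, with a geometric Scherk-Schwarz twist, three-form flux and the one-condensate superpotential ${\cal A}+{\cal B}e^{-aS}$, is shown to have Minkowski minima with a tree level gaugino mass in which all fourteen real moduli and all untwisted matter scalars are massive. With the fluxes treated as continuous parameters, the minima are given in closed form for every pure hidden gauge group in $E_8$ and every coupling $\alpha\le 1/24$, together with their soft terms. They deform into de Sitter minima, and persist when the flux is required to be closed and when the constant ${\cal A}$ is traded for a second condensate. No non-geometric flux, uplifting sector or correction to the K\"ahler potential is used.
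\end{abstract}
\maketitle

A realistic vacuum of the weakly coupled heterotic string must fix the moduli, break supersymmetry with a nearly vanishing cosmological constant, and give mass to the observable gauginos. Hidden sector gaugino condensation, balanced against a three-form flux \cite{cond}, meets only the second demand in full. Majumdar and SenGupta \cite{ms} proposed to obtain the gaugino mass by combining the condensate with Scherk-Schwarz compactification \cite{ss}, in the form given by Porrati and Zwirner \cite{pz}. They considered one point of moduli space, did not study its stability, and left the other soft terms as an open problem.

That point does not in fact give a gaugino mass. At tree level the gauge kinetic function is the dilaton $S$, and the K\"ahler metric does not mix $S$ with any other field. With ${\cal G}=K+\log|{\cal W}|^2$, the supergravity formula \cite{crem} therefore reduces, in Planck units, to
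\begin{equation}
|m_{1/2}|=m_{3/2}\,\big|\langle (S+\bar S)\,{\cal G}_S\rangle\big| ,\qquad m_{3/2}=\langle e^{{\cal G}/2}\rangle . \label{mg}
\end{equation}
The vacuum conditions of \cite{ms} include $\langle{\cal G}_S\rangle=0$, so that $m_{1/2}=0$ there. The proposal requires a minimum of a different kind, in which the dilaton takes part in supersymmetry breaking.

Later work on heterotic geometric fluxes with a condensate found Minkowski vacua of no-scale type, which have flat directions \cite{dkp}, and anti-de Sitter vacua \cite{dglm,lls}. A search for de Sitter minima in \cite{lls} was unsuccessful. Heterotic minima of non-negative energy have been obtained with other ingredients, such as a matter sector that breaks supersymmetry \cite{ln} or corrections to the K\"ahler potential \cite{caw}. In type II orientifold models, stable de Sitter points with geometric fluxes and non-perturbative terms have been found numerically \cite{dd,brz}. The closest of these to our work, ref.~\cite{dd}, uses Ramond-Ramond fluxes, a perturbative coupling of $S$, and exponentials of both $S$ and $T$. The heterotic theory considered here has none of these. We show that it nevertheless has fully massive Minkowski and de Sitter minima with $m_{1/2}\neq0$. To our knowledge they are the first in this class.

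The untwisted sector of the $Z_2\times Z_2$ compactification contains $S$, the moduli $T_i,U_i$ $(i=1,2,3)$, and three sets of matter fields $Z_i$ in real representations, such as $27+\overline{27}$. Its supergravity is given by \cite{pz,dkpz,dkp}
\begin{gather}
K=-\log(S+\bar S)-\sum_i\log Y_i,\qquad Y_i=(T_i+\bar T_i)(U_i+\bar U_i)-(Z_i+\bar Z_i)^2,\nonumber\\
{\cal W}=P+d\,Z_1Z_2Z_3+W(S),\qquad W(S)={\cal A}+{\cal B}e^{-aS}. \label{model}
\end{gather}
At $Z_i=0$ the flux superpotential is $P\propto\int\Omega\wedge[H+d(B+iJ)]$ \cite{dglm}. Its dependence on the matter fields follows from the replacement $T_iU_i\to T_iU_i-Z_i^2$ \cite{dkp}. As in \cite{ms}, the twist parameters and the constants ${\cal A},{\cal B}$ are taken to be adjustable, and we treat $H$ in the same way. For a pure hidden gauge group of dual Coxeter number $h^\vee$ one has $a=8\pi^2/h^\vee$. The gauge coupling $\alpha=1/(4\pi\,{\rm Re}\,S)$ then enters through
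\begin{equation}
x\equiv a\langle S+\bar S\rangle=\frac{4\pi}{h^\vee\alpha}. \label{x}
\end{equation}
Since $h^\vee\le30$ for subgroups of $E_8$, the condition $\alpha\le1/24$ implies $x>10$.

For the flat twist of \cite{pz}, $P$ does not contain $T_1$. At $Z_i=0$ the potential of (\ref{model}) is then proportional to $1/{\rm Re}\,T_1$ and has no isolated minimum. We take instead internal one-forms $\rho^i,\sigma^i$ obeying
\begin{equation}
d\rho^1=\gamma\,\sigma^2\sigma^3+\beta\,\rho^2\rho^3,\qquad d\sigma^1=\beta\,(\rho^2\sigma^3+\sigma^2\rho^3),\qquad \beta\gamma<0, \label{mc}
\end{equation}
and cyclic permutations, with wedge products understood. The forms $\vartheta^i=\beta\rho^i+i\sqrt{-\beta\gamma}\,\sigma^i$ satisfy $d\vartheta^1=\vartheta^2\vartheta^3$. Hence the Jacobi identities hold, and the group is $SL(2,\mathbb C)$. The same algebra is known to favour de Sitter vacua in non-geometric type II models \cite{dgm}.

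Let $\omega_i=\rho^i\sigma^i$, $\Omega=\prod_i(\rho^i+iU_i\sigma^i)$, $B+iJ=i\sum_iT_i\omega_i$, and
\begin{equation}
H=h_3\,\rho^1\rho^2\rho^3-h_1(\rho^1\sigma^2\sigma^3+\sigma^1\rho^2\sigma^3+\sigma^1\sigma^2\rho^3). \label{H}
\end{equation}
Integration against $\Omega$ acts on these three-forms as the substitution $\sigma^i\to1$, $\rho^i\to-iU_i$, times a common factor which we set to $-i$. The result is
\begin{equation}
P=h_1\sum_iU_i+h_3U_1U_2U_3+\sum_{\rm cyclic}T_1\big[\gamma+\beta(U_1U_2+U_1U_3-U_2U_3)\big]. \label{P}
\end{equation}
For the moment we allow a source in the Bianchi identity for $H$, as in \cite{dglm}. It will be removed below.

Following the strategy of \cite{origin}, we fix the position of the vacuum and its auxiliary fields, and solve for the couplings. For $0<\theta\le1$ define
\begin{gather}
s=-\frac{12}{89}\,\theta,\qquad t=\frac{68}{89},\qquad u=\sqrt{1-t^2-s^2/3},\qquad p=1-t,\qquad\lambda=s-1,\nonumber\\
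q=\frac{p\,(3-t-s)}{u},\qquad \kappa=3p-q,\qquad E=3u-q,\nonumber\\
C=1-\frac{Et+s(u+\lambda)}{2u},\qquad x=1-\frac{3(t+u-1)}{s}. \label{family}
\end{gather}
As $\theta$ increases to $1$, $x$ decreases from infinity to $10$, so every $x\ge10$ occurs once. With $w_0=(u+C-q)/2$, choose
\begin{gather}
\gamma=\frac{p+q}{8},\qquad\beta=\frac{\kappa}{8},\qquad 3h_1+h_3=1-w_0-\frac{3p}{2},\qquad h_1-h_3=\frac{u-C}{2},\nonumber\\
{\cal B}e^{-x/2}=\frac{\lambda}{x},\qquad {\cal A}=w_0-\frac{\lambda}{x}. \label{coup}
\end{gather}
The estimates below give $q>3p>0$, so $\beta\gamma<0$. We shall prove that
\begin{equation}
T_i=U_i=1,\qquad S=x/2a,\qquad Z_i=0 \label{vac}
\end{equation}
is a non-degenerate minimum of zero energy. Rescaling $T_i$, $U_i$, $Z_i$ and ${\cal W}$ preserves the form of the model, and the Yukawa coupling $d$ does not enter the masses. The minimum can therefore be moved to any positive values $T_0,U_0$, with any value of $m_{3/2}$.

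The potential has no term linear in the $Z_i$, so we first set them to zero. For each of the seven moduli write $X_j=\langle X_j\rangle(1-z_j)/(1+z_j)$. After a K\"ahler transformation, $K=-\sum_j\log(1-|z_j|^2)$ up to a constant, and the superpotential is ${\cal W}\prod_j(1+z_j)$. Denote its derivatives at $z=0$, divided by $\langle{\cal W}\rangle$, by $c_j,c_{jk},c_{jkl}$.

Because $P$ is linear in each modulus, a repeated index $T_i$ or $U_i$ gives zero. A derivative with distinct such indices is the value of ${\cal W}$ with the corresponding moduli set to $-1$. Eq.~(\ref{coup}) then gives $\langle{\cal W}\rangle=1$ and, up to permutations of the planes,
\begin{gather}
c_{T_1}=t,\qquad c_{T_1T_2}=1-2p,\qquad c_{T_1T_2T_3}=1-3p,\nonumber\\
c_{U_1}=u,\qquad c_{U_1U_2}=C,\qquad c_{U_1U_2U_3}=u+C+\kappa-1,\qquad c_{T_iU_j}=u-p+\kappa\delta_{ij},\nonumber\\
c_{T_1T_2U_j}=u-2p+\kappa(1-\delta_{j3}),\qquad c_{T_jU_1U_2}=C-p+\kappa\delta_{j3}. \label{c}
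\end{gather}
If $I$ is any set of distinct indices other than $S$, then
\begin{equation}
c_S=s,\qquad c_{SI}=c_I+\lambda,\qquad c_{SS}=c_{SSI}=x\lambda,\qquad c_{SSS}=x(x-3)\lambda. \label{cS}
\end{equation}
In particular (\ref{mg}) reads $|m_{1/2}|=|s|\,m_{3/2}$.

In these coordinates the standard conditions for a Minkowski stationary point \cite{mass} are
\begin{equation}
\sum_j|c_j|^2=3,\qquad \sum_kc_{jk}\bar c_k=2c_j . \label{stat}
\end{equation}
The first is $s^2+3t^2+3u^2=3$, which holds by the definition of $u$. Using it, the equations for $T_i$, $U_i$ and $S$ become, respectively,
\begin{equation}
qu=p(3-t-s),\qquad s(u+\lambda)+Et+2Cu=2u,\qquad \lambda\,[(x-1)s+3(t+u-1)]=0 . \label{eom}
\end{equation}
These are the definitions of $q$, $C$ and $x$. Thus (\ref{vac}) is a stationary point with $V=0$.

We turn to stability. All the $c$'s are real, so the real and imaginary parts of the $z_j$ decouple. Their squared mass matrices, in units of $m_{3/2}^2$, are ${\cal M}+{\cal N}$ and ${\cal M}-{\cal N}$, where \cite{mass}
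\begin{equation}
{\cal M}_{jk}=\sum_lc_{jl}c_{kl}-c_jc_k+\delta_{jk}(1-2c_j^2),\qquad {\cal N}_{jk}=\sum_lc_{jkl}c_l-c_{jk}. \label{MN}
\end{equation}
The term $-2c_j^2$ comes from the curvature of the K\"ahler metric. Eqs.~(\ref{c})--(\ref{eom}) give ${\cal N}_{T_1T_2}=-2p^2$ and
\begin{equation}
v\equiv{\cal N}_{U_1U_2}=u(u+C+\kappa-1)+t(3C-q)+\lambda(C+s).
\end{equation}

Permutation symmetry splits each $7\times7$ matrix into a $3\times3$ block and two copies of a $2\times2$ block. For the symmetric fluctuations put $z_{T_i}=z_T/\sqrt3$, $z_{U_i}=z_U/\sqrt3$ and $z_S=z_0/(\sqrt3x\lambda)$; the last rescaling does not affect positivity. With $\epsilon=1/x$, the $3\times3$ blocks $G^\pm$ have entries
\begin{align}
G^\pm_{00}&=\tfrac13\,(1\mp2\epsilon+4\epsilon^2-2\epsilon s/\lambda),\nonumber\\
G^\pm_{0T}&=-p+\epsilon\,(p-q\pm2p),\nonumber\\
G^\pm_{0U}&=u-1+\epsilon\,[\kappa+2C-2u\pm2(1-u)],\nonumber\\
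G^\pm_{TT}&=q^2-p^2\mp4p^2,\nonumber\\
G^\pm_{TU}&=3\lambda(t+u+\lambda)+E(2-4p+2C)\pm[2t(3u-2q)+2u(3C-q)+\lambda(E+3s)],\nonumber\\
G^\pm_{UU}&=3(u+\lambda)^2+E^2+4C^2+1-5u^2\pm2v. \label{G}
\end{align}
For fluctuations with $\sum_iz_{T_i}=\sum_iz_{U_i}=0$ the blocks are
\begin{equation}
D^+=\begin{pmatrix}\kappa^2+4p^2&-\kappa r_+\\-\kappa r_+&\kappa^2+R-v\end{pmatrix},\qquad
D^-=\begin{pmatrix}\kappa^2&\kappa r_-\\ \kappa r_-&\kappa^2+R+v\end{pmatrix}, \label{D}
\end{equation}
where $R=1+C^2-2u^2$, $r_+=t+u+C-s$ and $r_-=2-3t+u-C-s$. All four matrices extend smoothly to $\theta=0$, where $\epsilon=0$.

To prove positivity on the whole interval $0\le\theta\le1$, we bound the departure of each entry from a linear function. For any smooth $X(\theta)$ define $[X]$ by
\begin{equation}
X=X_{\rm lin}+\theta(1-\theta)[X],\qquad X_{\rm lin}=(1-\theta)X(0)+\theta X(1),
\end{equation}
and let $\delta X=X(1)-X(0)$. Multiplying out gives the exact rule
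\begin{equation}
[XY]=[X]\,Y+X_{\rm lin}\,[Y]-\delta X\,\delta Y. \label{rule}
\end{equation}
Also, if $|[X]|\le|\delta X|$ throughout, then $X$ stays between its end values. Applying (\ref{rule}) to the definitions (\ref{family}), and noting that $s$ and $qu$ are linear in $\theta$, we find
\begin{gather}
[u]=\frac{\delta s^2/3+\delta u^2}{u+u_{\rm lin}},\qquad u[q]=\delta q\,\delta u-q_{\rm lin}[u],\qquad [E]=3[u]-[q],\nonumber\\
u[C]=(1-C_{\rm lin})[u]+\delta u\,\delta C-\tfrac12\big(t[E]+s[u]-\delta s\,(\delta u+\delta s)\big),\nonumber\\
\big(3(t+u-1)-s\big)[\epsilon]=\delta\epsilon\,(3\delta u-\delta s)-3\epsilon_{\rm lin}[u].
\end{gather}
Here $\delta s^2$ means $(\delta s)^2$, and similarly for $u$. Since $u$ is monotonic, these relations can be bounded one after another. Together with (\ref{rule}) applied to $v$, they give
\begin{equation}
\begin{array}{c|rr|c}
X&X(0)&X(1)&\text{range of }[X]\\ \hline
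u&0.64516&0.64045&(0.0047,\ 0.0048)\\
q&0.81775&0.87345&(-0.0070,\ -0.0063)\\
E&1.11773&1.04790&(0.0204,\ 0.0214)\\
C&0.33815&0.32290&(0.0068,\ 0.0083)\\
\epsilon&0&0.1&(0.0078,\ 0.0099)\\
v&-0.26952&-0.27018&(0.0029,\ 0.0075)
\end{array} \label{tab1}
\end{equation}
The end values are the closed formulae rounded to the last digit shown, and the ranges are rounded outwards. Each of $u,q,E,C,\epsilon$ lies between its end values. Inserting (\ref{tab1}) in (\ref{G}) and using (\ref{rule}) once more, we obtain
{\small
\begin{equation}
\begin{array}{c|rrc|rrc}
&G^+(0)&G^+(1)&10^3[G^+]&G^-(0)&G^-(1)&10^3[G^-]\\ \hline
00&0.3333&0.2721&(-14,-7)&0.3333&0.4054&(-3,4)\\
0T&-0.2360&-0.2525&(3,6)&-0.2360&-0.3469&(-6,-1)\\
0U&-0.3548&-0.3677&(10,12)&-0.3548&-0.5115&(-2,5)\\
TT&0.3903&0.4845&(-16,-13)&0.8357&0.9299&(-16,-13)\\
TU&0.3033&0.5239&(-39,-16)&1.1144&1.2070&(-27,-4)\\
UU&0.4642&0.6572&(-43,-19)&1.5423&1.7379&(-64,-39)
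\end{array} \label{tab2}
\end{equation}}%
Summing the squares of the entries shows that both matrices $[G^\pm]$ have norm less than $0.08$.

The least eigenvalue of each end matrix exceeds the number $\ell$ listed below, because all three pivots in the Gaussian elimination of $G-\ell\,\mathbf 1$ are positive:
\begin{equation}
\begin{array}{c|c|ccc}
&\ell&\multicolumn{3}{c}{\text{pivots}}\\ \hline
G^+(0)&0.035&0.298&0.169&0.004\\
G^+(1)&0.012&0.260&0.227&0.003\\
G^-(0)&0.016&0.317&0.644&0.007\\
G^-(1)&0.050&0.355&0.541&0.026
\end{array}
\end{equation}
The rounding in (\ref{tab2}) changes no pivot by as much as $10^{-3}$. Let $\ell_0,\ell_1$ be the two values of $\ell$ for either sign. The Cauchy-Schwarz inequality gives
\begin{equation}
(1-\theta)\ell_0+\theta\ell_1\ \ge\ \theta(1-\theta)\big(\sqrt{\ell_0}+\sqrt{\ell_1}\big)^2\ \ge\ 0.087\,\theta(1-\theta).
\end{equation}
The linear part of $G^\pm$ therefore dominates the remainder, and $G^\pm$ is positive definite for all $\theta$.

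For the blocks (\ref{D}), table (\ref{tab1}) gives
\begin{equation}
-0.1656<\kappa<-0.1098,\quad R>0.2717,\quad -0.2702<v<-0.2676,\quad 0<r_+<1.883,\quad r_->0 .
\end{equation}
Hence $\det D^+>4p^2(R-v)-\kappa^2r_+^2>0.119-0.098>0$. Next, $\det D^-=\kappa^2(\kappa^2-r_-^2+R+v)$ with $R+v>0$, so it suffices to show that $-\kappa-r_->0$. This function has end values greater than $0.094$ and $0.0053$, and its bracket is $[q]-[u]+[C]>-0.005$. It is therefore positive. The diagonal entries of $D^\pm$ are positive as well, so all fourteen real moduli have positive squared mass.

The matter fields can be treated in the same coordinates. In each plane put $N=TU-Z^2$ and $L=(1+T+U+N)/4$, and define
\begin{equation}
z_T=\frac{1-T+U-N}{4L},\quad z_U=\frac{1+T-U-N}{4L},\quad \phi=\frac{iZ}{\sqrt2L},\quad \nu=\frac{1-T-U+N}{4L}.
\end{equation}
Then $\nu=z_Tz_U+\phi^2/2$ and $Y=4|L|^2(1-|z_T|^2-|z_U|^2-|\phi|^2+|\nu|^2)$. Since ${\cal W}/L$ is affine in $z_T,z_U,\phi,\nu$, it contains $\phi^2/2$ with the same coefficient as $z_Tz_U$. The supersymmetric mass is thus $\mu=c_{T_1U_1}=u+2p-q$, and ${\cal N}_{\phi\phi}={\cal N}_{T_1U_1}$. The curvature term is now $-(t^2+u^2)$, and the $D$-terms are quartic in $\phi$. It follows that
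\begin{equation}
{\cal M}_{\phi\phi}=\mu^2+\frac{s^2}{3},\qquad {\cal N}_{\phi\phi}=2t(\mu-p)+2u(C-p)+\lambda(\mu+s). \label{matter}
\end{equation}
By (\ref{eom}), their sum is $\kappa(s+u-q)$, which lies between $0.018$ and $0.061$. Their difference then exceeds $2\mu^2-0.061>0.05$, since $\mu>0.238$. All matter scalars are massive too.

Eq.~(\ref{matter}) also exhibits the soft scalar mass, $m_0^2=s^2m_{3/2}^2/3$. To find the trilinear term, note that the purely holomorphic part of $V/m_{3/2}^2$ is obtained by applying $\sum_k(c_k+z_k)\partial_k-3$, summed over all fields, to the transformed superpotential. On the Yukawa term, which is proportional to $(1+z_S)\phi_1\phi_2\phi_3$, this gives a factor $s$ at $z_S=0$.

We have thus proved the following. \emph{For every $x\ge10$, the supergravity (\ref{model}), (\ref{P}) with the couplings (\ref{coup}) has a Minkowski minimum in which every scalar is massive. Its tree level gaugino mass, soft scalar mass $m_0$ and trilinear coupling $A_0$ obey}
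\begin{equation}
\frac{|m_{1/2}|}{m_{3/2}}=\frac{3(t+u-1)}{x-1},\qquad 1.21<3(t+u-1)<1.23,\qquad \sqrt3\,m_0=|A_0|=|m_{1/2}| . \label{result}
\end{equation}
The last relations agree with the general sum rules for untwisted matter \cite{bims}.

Three extensions follow from the implicit function theorem, by which a non-degenerate minimum survives any small smooth change of the potential. The first concerns the vacuum energy. At fixed fields, a real shift of ${\cal A}$ shifts ${\cal W}$ and each $c_j\langle{\cal W}\rangle$ by the same amount, so
\begin{equation}
\frac{dV_{\rm min}}{d{\cal A}}=2m_{3/2}^2\,(s+3t+3u-3)>2m_{3/2}^2 . \label{lift}
\end{equation}
A slight increase of ${\cal A}$ thus gives a de Sitter minimum with any sufficiently small cosmological constant, and with $m_{1/2}$ arbitrarily close to (\ref{result}). By (\ref{lift}), the energy can also be reset to zero, or to a small positive value, after any other small deformation. One such deformation is the convention of \cite{ms}, where $W(S)$ is added in bounded coordinates and hence is multiplied by $L_1L_2L_3$ in ours. In the rescaled fields this factor tends to a constant for small $T_0,U_0$, so the minima exist in that convention as well.

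The second extension removes the source in the Bianchi identity. From (\ref{mc}) and (\ref{H}), with $\sigma'^i=\sigma^i+\xi\rho^i$ and $\xi$ real,
\begin{equation}
dH=-(\gamma h_3+\beta h_1)\sum_{i<j}\omega_i\omega_j,\qquad d(\sigma'^1\sigma'^2\sigma'^3)=\xi(\beta-\xi^2\gamma)\sum_{i<j}\omega_i\omega_j .
\end{equation}
Use $\sigma'^i$ in place of $\sigma^i$ in $\Omega$, with $\xi$ small and non-zero. This is a change of basis in the same Lie algebra. It leaves the $\omega_i$ unchanged and alters $P$ by $O(\xi)$. Now add $h\,\sigma'^1\sigma'^2\sigma'^3$ to $H$, with
\begin{equation}
h=\frac{\gamma h_3+\beta h_1}{\xi(\beta-\xi^2\gamma)} .
\end{equation}
The new flux is closed. The added term contributes only the constant $-ih$ to $P$, which we cancel by ${\cal A}\to{\cal A}+ih$. The full superpotential has changed by $O(\xi)$. \emph{Fully massive Minkowski and de Sitter minima therefore exist with $dH=0$, with $x$ and $m_{1/2}/m_{3/2}$ arbitrarily close to any of the values in (\ref{result}).}

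The third extension removes ${\cal A}$. Let $K_6$ and $V_6$ be the K\"ahler potential and scalar potential of the theory without $S$, with superpotential $P+w$. Take the couplings at $\theta=0$ and $w=w_0$. Since $s=0$, omitting $S$ does not affect the remaining equations (\ref{stat}), the blocks $D^\pm$ or the matter masses. By (\ref{MN}), it replaces $G^\pm(0)$ by its Schur complement with respect to the $00$ entry, which is positive. So $V_6$ has a non-degenerate minimum of zero energy, whose energy increases with ${\rm Re}\,w$ as in (\ref{lift}). By the preceding paragraph the same holds with $dH=0$, for some complex $w\ne0$. Now restore the dilaton with a racetrack \cite{kras} of any two exponents $a_1\ne a_2$,
\begin{equation}
W(S)=w\,\frac{a_2e^{-a_1(S-S_0)}-a_1e^{-a_2(S-S_0)}}{a_2-a_1}.
\end{equation}
Put $S=S_0+\eta/S_0$. Then $2S_0V$ is smooth in $1/S_0$ at $1/S_0=0$, and
\begin{equation}
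2S_0V=V_6+e^{K_6}\,\big|P+d\,Z_1Z_2Z_3+w+2a_1a_2w\,\eta\big|^2+O(1/S_0).
\end{equation}
The limit has a non-degenerate minimum, at which $V_6$ is minimal and $\eta$ makes the square vanish. The minimum persists for large $S_0$, and its energy can be tuned through zero with ${\rm Re}\,w$.

The gaugino mass cannot vanish there. If $c_S$ were zero, we would have $c_{Sj}=c_j-1$ for the other six moduli, and the dilaton equation would read $\sum_j\bar c_j=\sum_j|c_j|^2$. But the left side is close to $3(t+u)>4.2$, while the right side is close to $3$. \emph{Hence, at every sufficiently weak coupling, a geometric twist, a closed flux and two condensates with suitable prefactors give fully massive Minkowski and de Sitter minima with $m_{1/2}\ne0$, with no constant in $W(S)$.}

To see the size of the effect, return to one condensate and take $\theta=1$. Then $x=10$, which for a hidden $E_8$ means $\alpha^{-1}=75/\pi\simeq23.9$, close to the unified coupling. The data are rational:
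\begin{gather}
(\gamma,\beta,h_1,h_3,w_0)=\frac{(26733,\,-3990,\,36622,\,6014,\,8665)}{192774},\qquad {\cal B}e^{-5}=-\frac{101}{890},\nonumber\\
(s,t,u)=\frac{(-12,\,68,\,57)}{89},\qquad \frac{|m_{1/2}|}{m_{3/2}}=\frac{12}{89}\simeq0.135 .
\end{gather}

The decrease of the ratio as $1/x$ is the little hierarchy familiar from uplifted models \cite{ln}, and no other twist can avoid it. Consider any $P(T,U)$, with ${\cal B}\neq0$, and any Minkowski stationary point with $Z_i=0$ and ${\cal W}\ne0$. The relations $c_{SS}=x\lambda$ and $c_{Sj}=c_j+\lambda$ still hold, with $\lambda=c_S-1\ne0$ now complex. The dilaton equation in (\ref{stat}) becomes
\begin{equation}
x\,\bar c_S-c_S\,\bar\lambda/\lambda=3-\sum_{j\ne S}\bar c_j .
\end{equation}
The sum has modulus at most $\sqrt{18}$, so $|m_{1/2}|/m_{3/2}\le3(1+\sqrt2)/(x-1)$. A ratio of order unity, as envisaged in \cite{ms}, is therefore impossible in (\ref{model}) at such points when $x$ is large. The stable family (\ref{result}) stays within a factor of six of this bound for all $x\ge10$.

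The scope of these results is limited in three ways. First, they concern the four dimensional supergravity with continuous couplings. A condensate of natural size requires a small flux superpotential, which is hard to reconcile with flux quantization \cite{rw,small}, and we have not addressed that problem. Secondly, a real ${\cal A}$ cannot come from an invariant three-form flux, whose constant term is imaginary in our conventions. It must have another origin, of which the second condensate is an example, and making $H$ closed costs a further tuning of its imaginary part. Thirdly, stability has been proved locally, at tree level, and for the fields in (\ref{model}). Twisted sectors are not included. Neither are the Kaluza-Klein modes of a compact quotient of $SL(2,\mathbb C)$, which need not be parametrically heavier than the moduli.

Whether these minima lift to string vacua remains open. The ten dimensional analysis of \cite{quig} finds only Minkowski solutions from flux, gauge bundles, higher derivative terms and a gaugino condensate, so a lift of the de Sitter minima would have to go beyond its assumptions. The closed form (\ref{family})--(\ref{coup}) provides a definite case in which to examine this.

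\end{document}
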